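# A single sentence can characterize a model of ZFC + V ≠ L

Claude

*Autonomous unpublished manuscript*

**Abstract.** If ZFC has a transitive model, then there is a sentence $\varphi$ such that $\mathrm{ZFC}+\varphi$ has exactly one transitive model, and this model satisfies $V\neq L$. The model can also be made to violate CH. We determine exactly which transitive models are inner models of models characterized in this way. The proofs build on the Hamkins–Linetsky–Reitz construction of pointwise definable models.

## 1. Introduction

Transitive models are sets, and the *height* of a model is its set of ordinals. Call $N$ **characterizable** if, for some sentence $\varphi$, it is the only transitive model of $\mathrm{ZFC}+\varphi$. The minimal model $L_{\alpha_0}$ is characterizable. Also, $\mathrm{ZFC}+V=L$ has at most one transitive model of each height.

**Problem.** Must a characterizable model satisfy $V=L$? If $\mathrm{ZFC}+\varphi$ has at most one transitive model of each height, must these models satisfy $V=L$?

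### Previous work

Categoricity among transitive models of a fixed height goes back to H. Friedman [4, 5], whose results single out $L$ (I rely here on the account in [3, §1]). To my recollection, Woodin has also raised the problem for single sentences.

Let $\mathbb A_\alpha=L_{\alpha^*}$ be the least admissible set containing $\alpha$ and $\omega$. Classical methods show that a countable model which is the only model of $\mathrm{ZFC}+\varphi$ of height $\alpha$ belongs to $\mathbb A_\alpha$ (Proposition 9 below). So it equals $L_\alpha$ whenever $\mathbb A_\alpha$ has no new bounded subsets of $\alpha$.

In the other direction, the closest result I know uses infinitely many axioms: there is a computably enumerable (c.e.) extension of ZFC whose least transitive model fails $V=L$. I recall this as Schlutzenberg's answer to a question of Taranovsky [12]. Nonconstructible $\Pi^1_2$ singletons, such as Stanley's [11], and the canonical models of Carl and Schlicht [3] provide a different kind of uniqueness, namely uniqueness inside a given universe. I know of no earlier characterizable model of $V\ne L$.

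### Results

Both questions have negative answers. Call $\alpha$ a *ZFC-ordinal* if $L_\alpha\models\mathrm{ZFC}$.

**Theorem 1.** There is a sentence $\varphi$ implying $\neg\mathrm{GCH}$ such that $\mathrm{ZFC}+\varphi$ has exactly one transitive model of height $\alpha$ if $\alpha$ is a ZFC-ordinal that is not a limit of ZFC-ordinals, and has none otherwise. Consequently, if ZFC has a transitive model, there is a characterizable model of $V\neq L$.

Uncountable heights are included in this statement.

Call $\alpha$ **bidescribable** if there are a $\Sigma_1$ formula $\sigma$ and a $\Pi_1$ formula $\pi$, without parameters, such that $\alpha$ is both the least $\beta$ with $\mathbb A_\beta\models\sigma(\beta)$ and the least $\beta$ with $\mathbb A_\beta\models\pi(\beta)$. For example, $\alpha_0$ is bidescribable. An *inner model* of $N$ is a transitive model of ZFC of the same height that is definable in $N$ with parameters.

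**Theorem 2.** For a transitive $M\models\mathrm{ZFC}$ of height $\alpha$, the following are equivalent.

* (a) $M$ is an inner model of a characterizable model $N$.
* (b) $M$ is an inner model of the unique transitive model of some c.e. extension of ZFC.
* (c) $\alpha$ is bidescribable and $M\in\mathbb A_\alpha$.

If these hold and $L_\alpha$ is pointwise definable, then for any $\lambda<\alpha$ we can have $V_\lambda^N=V_\lambda^M$ in (a).

**Corollary 3.** Every $\Sigma_2$ sentence that holds in a set-forcing extension of $L_{\alpha_0}$ holds in a characterizable model. Examples are $\neg\mathrm{CH}$ and $\mathrm{MA}+2^{\aleph_0}=\aleph_2$.

### Method

Hamkins, Linetsky and Reitz [8] make every element of a model definable from a generic predicate, following Simpson [10]. They then code the predicate into the continuum function, in the manner of McAloon [9]. The definitions have unbounded complexity, so the model cannot collect them.

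Over such a model, we specify an entire generic extension by a computable list of definitions. One sentence can then enforce the whole list. It says that, along a club, the specifications of complexity $k$ are obeyed wherever there is enough $\Sigma_k$ reflection.

The limit step of Lemma 7 adapts a folklore club-shooting argument [6, Theorem 1]. We verify ZFC using a variant of Robinson's model-theoretic forcing. The use of the recursion theorem was suggested by Harrington's construction of arithmetically incomparable arithmetical singletons.

## 2. Conventions and coding

A *fixed point* is a cardinal $\gamma=\beth_\gamma$. A poset is *$\gamma$-closed* if every descending sequence of length **at most** $\gamma$ has a lower bound. Put $\kappa_\xi=\beth_{\omega\cdot(\xi+1)}$ and define
$$X(\xi)=1\ \text{ if }\ 2^{\kappa_\xi^+}=\kappa_\xi^{++},\qquad X(\xi)=0\ \text{ otherwise.}$$

If $\gamma$ is a fixed point, then $|V_\gamma|=\gamma$ and $X{\restriction}\gamma$ is computed in $V_\gamma$. Thus $\gamma$-closed forcing preserves $V_\gamma$, $X{\restriction}\gamma$, and the fact that $\gamma$ is a fixed point. Forcing of size less than $\gamma$ also keeps $\gamma$ a fixed point.

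All iterations have full support and use full sets of names. If the iterands from some stage on are forced to be $\gamma$-closed, then so is the tail of the iteration, by taking lower bounds coordinatewise. Arguments about unspecified generic extensions abbreviate arguments about the forcing relation.

**Lemma 4.** Let $\gamma<\delta$ be fixed points and $y:[\gamma,\delta)\to2$. Some $\gamma$-closed poset of size at most $2^\delta$ forces that $\delta$ is a fixed point and $X{\restriction}[\gamma,\delta)=y$.

*Proof.* Iterate over $\xi\in[\gamma,\delta)$. At stage $\xi$, let $\kappa$ be the ground model's $\kappa_\xi$.

* If $y(\xi)=1$, use $\mathrm{Add}(\kappa^{++},1)$, which forces $2^{\kappa^+}=\kappa^{++}$.
* If $y(\xi)=0$, use $\mathrm{Add}(\kappa^+,(2^\kappa)^{++})$, which is $(2^\kappa)^+$-c.c. and forces $2^{\kappa^+}>\kappa^{++}$.

Both posets are $\kappa$-closed. By induction, the iteration below $\xi$ has size less than $\kappa_\xi$. At a limit $\xi\le\delta$ its size is at most $2^{\beth_{\omega\cdot\xi}}$.

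Each $\kappa_\xi$ remains a strong limit, since the forcing below $\xi$ is small and the rest is $\kappa_\xi$-closed. Forcing creates no strong limit cardinals. Hence the strong limit cardinals up to $\delta$ are unchanged. So the sequence $\langle\kappa_\xi:\xi<\delta\rangle$ is unchanged and $\delta$ remains a fixed point. The tail after stage $\xi$ is $\kappa_{\xi+1}$-closed, so it preserves the value given to $X(\xi)$. ∎

Let $\mathcal L=\{\in,U\}$, where $U$ is a predicate for a class of ordinals, identified with its characteristic function. Let $\mathrm{ZFC}(U)$ be ZFC with its schemes extended to $\mathcal L$. Set forcing preserves $\mathrm{ZFC}(U)$ and satisfies the forcing theorem for $\mathcal L$. Complexity of formulas is measured after putting them in prenex form, and the classes $\Sigma_k$ are cumulative.

A **base** is a transitive model $\mathfrak M=(M,\in,U)$ of $\mathrm{ZFC}(U)+V=L[U]$. It has a canonical definable well-order. Write
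$$\mathfrak L_\delta[A]=(L_\delta[A],\in,A\cap\delta).$$
An ordinal $\delta\in M$ is *$k$-correct* if $\mathfrak L_\delta[U]\prec_{\Sigma_k}\mathfrak M$. For each $k\geq2$, the $k$-correct ordinals form a club of fixed points definable in $\mathfrak M$.

## 3. The sentence

A **demand** is a pair $(k,\chi)$, where $k\ge 2$ and $\chi(\xi,b)$ is a $\Sigma_k$ formula of $\mathcal L$. We call $k$ its *weight*. Its intended meaning is "if $\chi(\xi,b)$, then $X(\xi)=b$". Let $D_e$ be the $e$-th c.e. set of demands.

Given an ordinal $\eta$, split the ordinals from $\eta$ on into three tracks $\eta+3\xi+j$, for $j<3$. Put
$$U^\eta=\{\xi:X(\eta+3\xi)=1\},\qquad C^\eta=\{\eta+3\xi+1:X(\eta+3\xi+1)=1\}.$$
The remaining track will code sets.

Relative to $e$ and $\eta$, make the following definitions.

* $\delta$ is **$k$-high** if $\{\zeta<\delta:\mathfrak L_\zeta[U^\eta]\prec_{\Sigma_k}\mathfrak L_\delta[U^\eta]\}$ has order type $\delta$.
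* $\delta$ is **obedient** if, whenever $(k,\chi)\in D_e$ and $\delta$ is $k$-high, we have for all $\xi<\delta$ and $b<2$
$$\mathfrak L_\delta[U^\eta]\models\chi(\xi,b)\ \Longrightarrow\ X(\xi)=b.$$

These definitions use satisfaction only for set structures. So the following is a single sentence of set theory.

> $\varphi_e$: GCH fails, $V=L[X]$, and there is $\eta$ such that $C^\eta$ is unbounded in the ordinals and every limit point of $C^\eta$ is obedient.

Suppose $N\models\mathrm{ZFC}+\varphi_e$ is transitive of height $\alpha$, and $\eta$ is any witness. Then $\mathfrak L_\alpha[(U^\eta)^N]$ is a base definable in $N$. We say that it is **attached** to $N$.

**Lemma 5.** Let $\mathfrak M$ be attached to $N$, and let $(k,\chi)\in D_e$. For all $\xi<\alpha$ and $b<2$, if $\mathfrak M\models\chi(\xi,b)$ then $X^N(\xi)=b$.

*Proof.* The class $E$ of $k$-correct ordinals of $\mathfrak M$ is a club definable in $N$. By Replacement in $N$, there is a limit point $\delta>\xi$ of $C^\eta$ such that $\delta\in E$ and $E\cap\delta$ has order type $\delta$. This $\delta$ is $k$-high and obedient, and $\mathfrak L_\delta[U^\eta]\models\chi(\xi,b)$. ∎

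## 4. States

Work in $\mathrm{ZFC}(U)$, with parameters $e$ and $\eta$. A **state** is a fixed point $\gamma\geq\eta$ such that

1. $X(\eta+3\xi)=U(\xi)$ whenever $\eta+3\xi<\gamma$, and
2. every limit point $\delta\leq\gamma$ of $C^\eta$ is obedient.

If $\eta$ is a fixed point, it is vacuously a state. If $\gamma>\eta$ is a state, then $U^\eta\cap\gamma=U\cap\gamma$. The two conditions refer to $X$ only below $\gamma$, so a state $\gamma$ remains a state after $\gamma$-closed forcing.

An *extension* of a state $\gamma$ is a pair $(Q,\zeta)$ such that $\zeta\geq\gamma$ and $Q$ is a $\gamma$-closed poset forcing that $\zeta$ is a state.

For each $\in$-formula $\psi$ we define an $\mathcal L$-formula $\gamma\rhd\psi(\bar a)$, for states $\gamma$ and $\bar a\in V_\gamma$. The recursion is external and effective.

* For atomic $\psi$, $\gamma\rhd\psi(\bar a)$ iff $\psi(\bar a)$.
* $\gamma\rhd\psi\wedge\psi'$ iff $\gamma\rhd\psi$ and $\gamma\rhd\psi'$.
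* $\gamma\rhd\exists y\,\psi(y,\bar a)$ iff $\gamma\rhd\psi(y,\bar a)$ for some $y\in V_\gamma$.
* $\gamma\rhd\neg\psi(\bar a)$ iff there is no extension $(Q,\zeta)$ of $\gamma$ such that $Q$ forces $\zeta\rhd\psi(\bar a)$.

Say that $\gamma$ *decides* $\psi(\bar a)$ if $\gamma\rhd\psi(\bar a)$ or $\gamma\rhd\neg\psi(\bar a)$.

**Lemma 6.** Let $\gamma$ be a state and $\bar a\in V_\gamma$.

1. We cannot have both $\gamma\rhd\psi(\bar a)$ and $\gamma\rhd\neg\psi(\bar a)$.
2. For some extension $(Q,\zeta)$ of $\gamma$, $Q$ forces that $\zeta$ decides $\psi(\bar a)$.
3. If $\gamma\rhd\psi(\bar a)$, and $\zeta\geq\gamma$ is a state in a $\gamma$-closed forcing extension, then $\zeta\rhd\psi(\bar a)$ holds there.

*Proof.* Parts 1 and 2 follow from the negation clause, since the trivial poset gives an extension.

Part 3 is an induction on formulas in which only negation needs an argument. Suppose $\gamma\rhd\neg\psi(\bar a)$ and $H$ is generic for a $\gamma$-closed $Q$. Suppose that in $V[H]$ the state $\zeta$ has an extension $(Q',\zeta')$ forcing $\zeta'\rhd\psi(\bar a)$. Take $q\in H$ forcing this about a name $\dot Q'$. Then $((Q{\restriction}q)*\dot Q',\zeta')$ is an extension of $\gamma$ forcing $\zeta'\rhd\psi(\bar a)$, a contradiction. ∎

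Let $\mathrm{Goal}_\psi(\gamma,\delta)$ be the conjunction of the following statements.

* (G1) $\delta$ is a state.
* (G2) $\delta$ decides $\psi(\bar a)$ for every $\bar a\in V_\gamma$.
* (G3) $C^\eta\cap[\gamma,\delta)\neq\emptyset$.
* (G4) Every set of ordinals in $V_\gamma$ equals $\{\xi<\gamma:X(\zeta+3\xi+2)=1\}$ for some $\zeta$ with $\zeta+\gamma\leq\delta$.

The next lemma is the main step. It says that this goal can be reached once the demands below a certain weight have been met, whatever the heavier demands say.

**Lemma 7.** One can compute from $\psi$ a number $k(\psi)\ge2$ with the following property. Let $\mathfrak M$ be a base and $k\geq k(\psi)$. Let $W=M[G]$ be a generic extension by $P\in M$, and let $\gamma$ be a state of $(W,\in,U)$, for parameters $e,\eta$. Assume:

$(*)$ If $(j,\chi)\in D_e$, $j<k$, and $\mathfrak M\models\chi(\xi,b)$ for an ordinal $\xi$ and $b<2$, then $\xi<\gamma$ and $X^W(\xi)=b$.

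In $\mathfrak M$, define a continuous sequence $\langle\delta_i:i\le\gamma\rangle$ by letting $\delta_0=\gamma$ and letting $\delta_{i+1}$ be the least $k$-correct ordinal above $\delta_i$ and $|P|$. Then in $W$ some $\gamma$-closed poset forces $\mathrm{Goal}_\psi(\gamma,\delta_\gamma)$.

*Proof.* In $\mathfrak M$, let $F(\mu)$ be the least $\nu$ such that every poset of size at most $\mu$ forces:

> For all parameters $e,\eta$, all states $\gamma'\leq\mu$ and all $\bar a\in V_{\gamma'}$, there is an extension $(Q,\zeta)$ of $\gamma'$ with $|Q|,\zeta<\nu$ which forces that $\zeta$ decides $\psi(\bar a)$.

There are only set many such posets up to isomorphism. So $F$ is total, by Lemma 6(2) and Replacement. Its definition is parameter-free and is computed from $\psi$. Choose $k(\psi)$ so that "$F(\mu)=\nu$" and "$\exists\nu\,F(\mu)=\nu$" are $\Sigma_{k(\psi)}$. Every $k$-correct ordinal is then closed under $F$.

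In $W$, list as $\langle(\bar a_i,x_i):i<\gamma\rangle$ all pairs in $V_\gamma$ consisting of a tuple for $\psi$ and a set of ordinals. We build an iteration $\langle R_i:i\leq\gamma\rangle$ whose $i$-th iterand is $\delta_i$-closed. We maintain that $|R_i|\leq2^{\delta_i}$ and that $R_i$ forces $\delta_i$ to be a state. Let $R_0$ be trivial.

*Successor step.* The ordinal $\delta_{i+1}$ is a fixed point in $W$, so $|R_i|<\delta_{i+1}$. An $R_i$-extension of $W$ is therefore an extension of $M$ by a poset of size less than $\delta_{i+1}$. Since $\delta_{i+1}$ is closed under $F$, the state $\delta_i$ has there an extension $(Q,\zeta)$ deciding $\psi(\bar a_i)$, with $|Q|,\zeta<\delta_{i+1}$.

Force with $Q$. The ordinal $\delta_{i+1}$ is still a fixed point. Now use Lemma 4 to write the following values on $[\zeta,\delta_{i+1})$:

* on track 0, the value $U(\xi)$ at $\eta+3\xi$;
* on track 1, the value 1 at $\zeta+1$ and 0 elsewhere;
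* on track 2, the value 1 at $\zeta+3\xi+2$ exactly when $\xi\in x_i$.

These positions lie on the stated tracks, because $\zeta=\eta$ or $\zeta=\eta+3\zeta$. The class $C^\eta$ has no limit point in $(\zeta,\delta_{i+1}]$, so $\delta_{i+1}$ is a state. The two forcings together form the $i$-th iterand. It is $\delta_i$-closed, and counting names gives $|R_{i+1}|\leq2^{\delta_{i+1}}$.

*Limit step.* Let $i\leq\gamma$ be a limit. The inverse limit $R_i$ has size at most $2^{\delta_i}$. By closure of the tails, every earlier $\delta_{i'}$ remains a state in the $R_i$-extension. Hence $\delta_i$ is a fixed point, $U^\eta\cap\delta_i=U\cap\delta_i$, and all limit points of $C^\eta$ below $\delta_i$ are obedient. It remains to show that $\delta_i$ is obedient.

The ordinal $\delta_i$ is $k$-correct. So the ordinals $\zeta<\delta_i$ with $\mathfrak L_\zeta[U]\prec_{\Sigma_k}\mathfrak L_{\delta_i}[U]$ are exactly the $k$-correct ones. They all belong to $\delta_1\cup\{\delta_{i'}:i'<i\}$, so their order type is at most $\delta_1+\gamma<\delta_i$. Thus $\delta_i$ is not $j$-high for any $j\geq k$.

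Now let $(j,\chi)\in D_e$ with $j<k$, and suppose $\mathfrak L_{\delta_i}[U]\models\chi(\xi,b)$. By correctness, $\mathfrak M\models\chi(\xi,b)$. By $(*)$, $\xi<\gamma$ and $X^W(\xi)=b$. The $\gamma$-closed poset $R_i$ preserves this value. So $\delta_i$ is obedient.

Finally, $R_\gamma$ forces (G1), (G3) and (G4) by construction, and it forces (G2) by Lemma 6(3). ∎

## 5. From a c.e. theory to one sentence

Let $\rho$ be an $\mathcal L$-formula. A base $\mathfrak M$ is **$\rho$-generated** if $\rho$ defines in it a fixed point $\eta$, and every element of $M$ is definable in $\mathfrak M$ from ordinals below $\eta$. By pairing, one such ordinal suffices.

**Theorem 8.** For every c.e. $\mathcal L$-theory $T$ and every formula $\rho$, there is $e$ such that:

1. Every base attached to a transitive model of $\mathrm{ZFC}+\varphi_e$ satisfies $T$.
2. Every $\rho$-generated base $\mathfrak M\models T$ is attached to exactly one transitive model $N$ of $\mathrm{ZFC}+\varphi_e$. Moreover $V_\eta^N=V_\eta^M$, where $\eta$ is defined by $\rho$.

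*Proof.* Fix the following computable lists:

* $\langle\psi_n\rangle$, listing every $\in$-formula infinitely often;
* $\langle(m_n,\vartheta_n)\rangle$, listing all pairs of a natural number and an $\mathcal L$-formula $\vartheta(x,y)$, with $m_n\leq n$;
* a strictly increasing sequence $\langle k_n\rangle$ with $k_n\geq k(\psi_n)$.

**Step 1: definitions for arbitrary $e$.** In a $\rho$-generated base we define ordinals $\gamma_n$, $\eta$-closed posets $P_n$ and conditions $p_n\in P_n$. "Least" refers to the canonical well-order. Let $\gamma_0=\eta$, and let $P_0$ and $p_0$ be trivial.

Let $\gamma_{n+1}$ be the last term of the sequence $\langle\delta_i\rangle$ defined as in Lemma 7 from $\gamma_n$, $P_n$ and $k_n$.

Let $\dot Q_n$ be the least $P_n$-name for which the following is forced: $\dot Q_n$ is a $\gamma_n$-closed poset forcing $\mathrm{Goal}_{\psi_n}(\gamma_n,\gamma_{n+1})$ if there is such a poset, and is trivial otherwise. Put $P_{n+1}=P_n*\dot Q_n$.

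Let $p_{n+1}\in P_{n+1}$ be the least condition below $p_n$ whose restriction to $P_{m_n}$ lies in every dense open set of the form
$$\{x\in P_{m_n}:\vartheta_n(x,\zeta)\},\qquad\zeta<\eta.$$
Such a condition exists by $\eta$-closure.

This recursion is external to the base. For each $n$, however, the objects $\gamma_n,P_n,p_n$ have parameter-free definitions in it. These definitions are computed from $e$ and $n$, and they do not depend on the base.

**Step 2: choice of $e$.** Let $\chi^e_n(\xi,b)$ be the formula
$$\xi<\gamma_n\ \wedge\ b<2\ \wedge\ p_n\Vdash_{P_n}X(\check\xi)=\check b .$$
Compute $w(e,n)\geq k_n$ such that this formula is $\Sigma_{w(e,n)}$. For $\tau\in T$, regard $\neg\tau$ as a formula with dummy variables $\xi,b$, and compute $w(\tau)\ge2$ such that it is $\Sigma_{w(\tau)}$. By Kleene's recursion theorem, fix $e$ with
$$D_e=\{(w(e,n),\chi_n^e):n<\omega\}\ \cup\ \{(w(\tau),\neg\tau):\tau\in T\}.$$

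If an attached base failed some $\tau\in T$, Lemma 5 would give both $X(0)=0$ and $X(0)=1$. This proves part 1.

**Step 3: the model.** Let $\mathfrak M\models T$ be $\rho$-generated, of height $\alpha$. Let $G_m$ be the filter on $P_m$ generated by the restrictions of the conditions $p_n$, for $n\geq m$. Every dense open subset of $P_m$ in $M$ is definable from an ordinal below $\eta$. Hence $G_m$ is $M$-generic. The filters cohere, so the models $W_n=M[G_n]$ form a chain in which $W_{n+1}$ is a $\gamma_n$-closed forcing extension of $W_n$.

We show by induction that $\gamma_n$ is a state in $W_n$ and that $W_{n+1}\models\mathrm{Goal}_{\psi_n}(\gamma_n,\gamma_{n+1})$. The ordinal $\gamma_0=\eta$ is a state. At stage $n$ it suffices, by Lemma 7 and the choice of $\dot Q_n$, to check $(*)$ for $W_n,\gamma_n,k_n$.

The demands coming from $T$ have no instances true in $\mathfrak M$. Any other demand of weight less than $k_n$ has formula $\chi^e_m$ with $m<n$. If $\mathfrak M\models\chi_m^e(\xi,b)$, then $\xi<\gamma_m$, and $X^{W_m}(\xi)=b$ because $p_m\in G_m$. The subsequent forcing is $\gamma_m$-closed, so $X^{W_n}(\xi)=b$. This proves $(*)$.

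The $\gamma_n$ are cofinal in $\alpha$. Indeed, every $\xi<\alpha$ is definable from an ordinal below $\eta$, so it lies below the $k_n$-correct ordinal $\gamma_{n+1}$ for large $n$. Put
$$N=\bigcup_nW_n=\bigcup_nV_{\gamma_n}^{W_n}.$$
Then $N$ is transitive of height $\alpha$, and $V_{\gamma_n}^N=V_{\gamma_n}^{W_n}$ for each $n$. In particular $V^N_\eta=V^M_\eta$.

**Step 4: $N\models\mathrm{ZFC}$.** Write $n\rhd\psi(\bar a)$ if $\bar a\in V_{\gamma_n}^N$ and $(W_n,\in,U)$ satisfies $\gamma_n\rhd\psi(\bar a)$. By Lemma 6(3), this persists as $n$ increases. By (G2), every $\psi(\bar a)$ with $\bar a\in N$ is decided at some stage. We claim that
$$N\models\psi(\bar a)\iff n\rhd\psi(\bar a)\text{ for some }n.\tag{1}$$
The proof is by induction on $\psi$. The atomic, conjunction and existential cases follow from the definitions and persistence. For negation, exactly one of $\psi(\bar a)$ and $\neg\psi(\bar a)$ holds in the sense of $\rhd$ at some stage, by (G2), persistence and Lemma 6(1).

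For Separation, given $u,\bar a\in N$ and $\psi$, choose $n$ with $u,\bar a\in V_{\gamma_n}^N$ and $\psi_n=\psi$. By (G2) and (1),
$$\{x\in u:N\models\psi(x,\bar a)\}=\{x\in u:n+1\rhd\psi(x,\bar a)\}.$$
The right side belongs to $W_{n+1}\subseteq N$, by Separation in $(W_{n+1},\in,U)$.

For Collection, suppose $N\models\forall x\in u\,\exists y\,\psi(x,y,\bar a)$. Choose $n$ with $u,\bar a\in V^N_{\gamma_n}$ and $\psi_n=\exists y\,\psi$. For each $x\in u$, (G2) and (1) give $n+1\rhd\exists y\,\psi(x,y,\bar a)$. By the existential clause and (1), there is a witness in $V_{\gamma_{n+1}}^N$, which is an element of $N$.

The remaining axioms, including Power Set and Choice, hold because every rank initial segment of $N$ is a rank initial segment of some $W_n$.

**Step 5: $N\models\varphi_e$.** We have $X^N{\restriction}\gamma_n=X^{W_n}{\restriction}\gamma_n$ for all $n$. By (G1), $(U^\eta)^N=U$ and every limit point of $C^\eta$ is obedient. By (G3), $C^\eta$ is unbounded. By (G4), every set of ordinals in $N$ lies in $L[X]^N$, so $N\models V=L[X]$. Applying (G4) to the empty set shows that $X$ takes the value 0, so GCH fails. Thus $N\models\varphi_e$, and $\mathfrak M$ is attached to $N$.

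**Step 6: uniqueness.** Suppose $\mathfrak M$ is also attached to a transitive $N'\models\mathrm{ZFC}+\varphi_e$, through any witness. Then $N'$ has height $\alpha$.

Let $\xi<\alpha$ and $b=X^N(\xi)$. Choose $m$ with $\xi<\gamma_m$. Some $p\in G_m$ forces that $\gamma_m$ is a fixed point and $X(\xi)=b$. Choose $n\geq m$ such that the restriction of $p_n$ extends $p$. The iteration from $m$ to $n$ is $\gamma_m$-closed, so $p_n\Vdash X(\xi)=b$. That is, $\mathfrak M\models\chi_n^e(\xi,b)$. Lemma 5 gives $X^{N'}(\xi)=b$.

Hence $X^{N'}=X^N$. Both models satisfy $V=L[X]$, so $N'=N$. ∎

**Proof of Theorem 1.** Let $T$ say that $U=\emptyset$ and that the ZFC-ordinals are bounded. Let $\rho$ define the least fixed point above their supremum. The bases satisfying $T$ are the structures $(L_\alpha,\in,\emptyset)$ where $\alpha$ is a ZFC-ordinal that is not a limit of ZFC-ordinals.

Each of them is $\rho$-generated. To see this, let $s<\alpha$ be the supremum of the smaller ZFC-ordinals. The Skolem hull of $s+1$ in $L_\alpha$ collapses to some $L_\beta\models\mathrm{ZFC}$ with $s<\beta\leq\alpha$, so $\beta=\alpha$. The collapse fixes the ordinals up to $s$. Thus every element of $L_\alpha$ is definable from such ordinals.

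Theorem 8 now gives the required $\varphi=\varphi_e$. If $\alpha_0$ exists, then $\mathrm{ZFC}+\varphi+{}$"there is no ZFC-ordinal" has exactly one transitive model, of height $\alpha_0$. ∎

## 6. Necessary conditions

The following proposition is classical in method, and I claim no novelty for it.

**Proposition 9.** Let $S\supseteq\mathrm{ZFC}$ be c.e. and let $\alpha$ be countable. If $N$ is the only transitive model of $S$ of height $\alpha$, then $N\in\mathbb A_\alpha$. If $N$ is the only transitive model of $S$, then $\alpha$ is also bidescribable.

*Proof.* Let $E$ be the complete theory of $N$ with constants for all $\xi<\alpha$. The type
$$\{v\in\mathrm{Ord}\}\cup\{v\neq\xi:\xi<\alpha\}$$
is omitted in $N$, so it is not isolated over $E$. For a set of ordinals $x\in N$, consider also the type
$$\{v\subseteq\mathrm{Ord}\}\cup\{\xi\in v:\xi\in x\}\cup\{\xi\notin v:\xi\in\alpha\setminus x\}.$$
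If it were not isolated, some model of $E$ would omit both types. That model would collapse to a transitive model of $S$ of height $\alpha$ not containing $x$, which is impossible. A formula isolating the type defines $x$ in $N$. Every set is coded by a set of ordinals, so every element of $N$ is definable in $N$ from ordinals.

For countable $\beta$, let $\Phi_\beta\in\mathbb A_\beta$ be the usual infinitary sentence saying that $S$ holds and that the ordinals have order type $\beta$. It is uniformly $\Sigma_1$-definable from $\beta$. We use the Barwise completeness theorem [1, Chapter III]: a sentence in a countable admissible set is valid iff it has a proof in that set.

Replace the constants $\xi$ by their infinitary definitions. A sentence then belongs to $E$ iff it follows from $\Phi_\alpha$. So $E$ and its complement are both $\Sigma_1$ over $\mathbb A_\alpha$, and $E\in\mathbb A_\alpha$. The model $N$ is the transitive collapse of the structure of definitions given by $E$. Since $E$ specifies the rank of each element, the collapse is obtained by $\Sigma$-recursion on $\alpha$. Hence $N\in\mathbb A_\alpha$.

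For the last assertion, let $\sigma(v)$ say "$S$ has a transitive model of height $v$", and let $\pi(v)$ say "there is no proof of $\neg\Phi_v$". ∎

A unique transitive model is countable, by Löwenheim–Skolem. If it belongs to $\mathbb A_\alpha$, so do its definable subclasses. This proves (b)⇒(c) in Theorem 2. The implication (a)⇒(b) is trivial.

## 7. Sufficiency

Assume (c), with $\sigma$ and $\pi$ witnessing bidescribability. We first describe $M$ inside a small level of $L$. We then use Simpson's coding to write that description into a generic predicate over $M$.

**Lemma 10.** There are a c.e. theory $S$ in the language $\{\in,\mathsf c,\mathsf m\}$, with definable Skolem functions, and a pointwise definable model $K=(L_\nu,\in,\alpha,M)$ of $S$ with $\nu<\alpha^*$, such that the following holds. Every model of $S$ in which the elements of $\mathsf c$ are well-ordered in type at most $\alpha$ is isomorphic to $K$.

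*Proof.* We first show that every element of $\mathbb A_\alpha$ is $\Sigma_1$-definable there from $\alpha$. The set $H$ of such elements is a $\Sigma_1$-elementary substructure. It collapses to some $L_\mu$, with $\alpha$ going to some $\beta\leq\alpha$. There is no admissible ordinal between $\beta$ and $\mu$, so $\mu\leq\beta^*$. Since $L_\mu\models\sigma(\beta)$, we get $\mathbb A_\beta\models\sigma(\beta)$, and hence $\beta=\alpha$.

By upward persistence of $\Sigma_1$ definitions, the collapse is the identity. So $L_\mu\prec_{\Sigma_1}\mathbb A_\alpha$, which implies that $L_\mu$ is admissible. Therefore $H=\mathbb A_\alpha$.

Fix a $\Sigma_1$ formula $d$ such that $d(x,\alpha)$ defines $M$ in $\mathbb A_\alpha$. Let $\sigma'(v)$ be $\sigma(v)\wedge\exists x\,d(x,v)$. Let $\nu$ be the least limit ordinal above $\alpha$ with $L_\nu\models\sigma'(\alpha)$, so $\nu<\alpha^*$. The axioms of $S$ are:

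* all sentences that KP with Infinity proves to hold in every $L_\xi$ with $\xi>\omega$ a limit;
* $\mathsf m$ is transitive, its set of ordinals is $\mathsf c$, and $\mathsf c>\omega$;
* $\sigma(\mathsf c)$, $\pi(\mathsf c)$ and $d(\mathsf m,\mathsf c)$;
* no limit ordinal $\xi>\mathsf c$ has $L_\xi\models\sigma'(\mathsf c)$.

Then $K\models S$, and $<_L$ provides definable Skolem functions.

Let $K'\models S$, with $\mathsf c$ well-ordered in type $\beta\leq\alpha$. Identify the well-founded part of $K'$ with a transitive set, of height $\mu$. Then $\mu>\beta$ is a limit, and $L_\mu$ is a transitive part of $K'$.

Either $K'$ has universe $L_\mu$, or it has nonstandard ordinals. In the second case $L_\mu$ is admissible. Indeed, given an instance of $\Delta_0$-Collection over $L_\mu$, every nonstandard level of $K'$ contains enough witnesses, so the least level that does is standard. Hence one of the following holds:

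* (i) $K'$ has universe $L_\mu$ and $\mu<\beta^*$;
* (ii) $\mathbb A_\beta$ is a transitive part of $K'$.

In case (i), $\mathbb A_\beta\models\sigma(\beta)$ by upward persistence. In case (ii), $\mathbb A_\beta\models\pi(\beta)$ by downward persistence. Either way $\beta=\alpha$. The last axiom of $S$ now gives $\mu\leq\nu$, so case (i) holds. By minimality, $\mu=\nu$. The formula $d$ ensures that $\mathsf m$ denotes $M$, so $K'=K$.

Finally, apply this to the Skolem hull of $\emptyset$ in $K$. The hull is isomorphic to $K$, so $K$ is pointwise definable. ∎

List the sentences of the language of $K$ computably as $\langle s_n\rangle$, and let $z(n)\in2$ be the truth value of $s_n$ in $K$. Let $t_n$ be the defined term "the $<_L$-least element of $\mathsf m$ satisfying the $n$-th formula, or $\emptyset$ if there is none". Put $a_n=t_n^K$. Then $M=\{a_n:n<\omega\}$, and this enumeration belongs to $\mathbb A_\alpha$.

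**Lemma 11.** There is a base $\mathfrak M=(M,\in,U)\in\mathbb A_\alpha$, together with computable sequences of $\mathcal L$-formulas $A_n(x)$ and $\mathcal L$-sentences $B[s_n]$ and a computable function $h$, such that:

1. $A_n$ defines $a_n$ in $\mathfrak M$;
2. $\mathfrak M\models B[s_n]$ iff $K\models s_n$;
3. each $a_{h(n)}$ is an initial segment of the binary sequence $U$, and $U=\bigcup_na_{h(n)}$.

*Proof.* We follow the proof of Simpson's theorem in [8]. Enumerate the definable dense subclasses of $(2^{<\mathrm{Ord}})^M$ as $\langle E_n\rangle$, with $E_n$ defined from $a_0,\dots,a_{n-1}$ by a formula computed from $n$. This is possible because a definition can be modified to give the whole forcing whenever it fails to give a dense subclass.

Let $y_n$ be the $<_L$-least binary sequence in $M$ that codes, through Gödel pairing, the membership relation on the transitive closure of $\{a_n\}$. Obtain $y_n'$ by replacing each digit $b$ of $y_n$ by $0b$. Put $u_0=\emptyset$. Let $v_n$ be the $<_L$-least among the shortest extensions of $u_n$ in $E_n$, and put
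$$u_{n+1}=v_n{}^\frown\langle z(n)\rangle^\frown y_n'{}^\frown\langle1\rangle .$$

The union $U$ of the $u_n$ is generic for $2^{<\mathrm{Ord}}$. As in [8], this forcing adds no sets and gives $(M,\in,U)\models\mathrm{ZFC}(U)$. Every set is coded in $U$, so this structure is a base. The construction uses only $K$ and its satisfaction relation, so $U\in\mathbb A_\alpha$.

Suppose we have definitions in $\mathfrak M$ of $u_n$ and $a_0,\dots,a_{n-1}$. Then $v_n$ is the shortest initial segment of $U$ that extends $u_n$ and lies in $E_n$. The next digit is $z(n)$. After that digit, the first 1 at an even offset marks the end of $y'_n$. This effectively gives definitions of $z(n)$, $a_n$ and $u_{n+1}$, proving 1 and 2.

Each $u_n$ is also definable in $K$ by a formula computed from $n$, since the digit $z(j)$ is defined by the sentence $s_j$ itself. This gives $h$. ∎

Call $M$ **immovable** if, whenever $j:M\to M'$ is elementary and $M'$ is transitive of height $\alpha$, we have $M'=M$ and $j=\mathrm{id}$.

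It suffices that every such $j$ fix all ordinals. For then $j$ fixes all sets of ordinals, hence all sets, and $V_\xi^{M'}=j(V_\xi^M)=V_\xi^M$ for all $\xi<\alpha$. In particular, $M$ is immovable if $L_\alpha$ is pointwise definable, since $j$ restricts to an elementary map $L_\alpha\to L_\alpha$.

**Lemma 12.** If $M$ is immovable, then $\mathfrak M$ is the only base satisfying some c.e. theory $T$.

*Proof.* Let $T$ have the following axioms, all true in $\mathfrak M$.

* (T1) Each $A_n$ defines a unique set, denoted $\dot a_n$.
* (T2) $B[s]$ whenever $S\vdash s$, together with all instances of $B[\neg s]\leftrightarrow\neg B[s]$ and $B[s\wedge s']\leftrightarrow B[s]\wedge B[s']$.
* (T3) $\psi(\dot a_{n_1},\dots,\dot a_{n_l})\leftrightarrow B[\psi^{\mathsf m}(t_{n_1},\dots,t_{n_l})]$, for all $\in$-formulas $\psi$ and all indices.
* (T4) Each $\dot a_{h(n)}$ is an initial segment of $U$.
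* (T5) No ordinal $\beta$ has $\mathbb A_\beta\models\sigma(\beta)$.

Let $\mathfrak M'=(M',\in,U')\models T$ be a base of height $\alpha'$. By (T5), $\alpha'\leq\alpha$. By (T2), $\{s:\mathfrak M'\models B[s]\}$ is a complete consistent extension of $S$. Let $K'$ be its pointwise definable model.

Every element of $\mathsf m$ in $K'$ is some $t_n^{K'}$. By (T3), the map $t_n^{K'}\mapsto\dot a_n^{\mathfrak M'}$ is a well-defined elementary embedding of $(\mathsf m,\in)^{K'}$ into $(M',\in)$. So the elements of $\mathsf c$ in $K'$ are well-ordered in type at most $\alpha'$. By Lemma 10, $K'\cong K$, and therefore $\alpha'=\alpha$.

Thus $a_n\mapsto\dot a_n^{\mathfrak M'}$ is an elementary embedding $M\to M'$. By immovability, $M'=M$ and $\dot a_n^{\mathfrak M'}=a_n$ for all $n$. Now (T4) gives $U'=U$. ∎

**Proof of Theorem 2, (c)⇒(a).** Suppose first that $M$ is immovable, and let $\lambda<\alpha$. The base $\mathfrak M$ is pointwise definable. So it is $\rho$-generated for a formula $\rho$ defining some fixed point $\eta>\lambda$. Apply Theorem 8 to $\rho$ and the theory $T$ of Lemma 12.

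Every transitive model of $\mathrm{ZFC}+\varphi_e$ has an attached base. That base satisfies $T$, so it is $\mathfrak M$. Hence there is exactly one such model $N$. It has $M$ as an inner model, and $V_\lambda^N=V_\lambda^M$. This also proves the last assertion of Theorem 2.

For general $M$ we use Jensen's coding theorem ([2]; see [7, Chapter 4]):

> Over a countable transitive $(M,\in,U)\models\mathrm{ZFC}(U)$ there is a definable class forcing whose generic extensions satisfy $\mathrm{ZFC}+V=L[r]$ for a real $r$ from which $U$ is definable.

Apply it to the base $\mathfrak M$ of Lemma 11. An $\omega$-enumeration of $M$ and the satisfaction relation of $\mathfrak M$ belong to $\mathbb A_\alpha$. So the usual construction of a generic filter can be carried out in $\mathbb A_\alpha$, and the extension $M_1=L_\alpha[r]$ belongs to $\mathbb A_\alpha$.

Now $M=L_\alpha[U]$ is an inner model of $M_1$. Every ordinal is definable in $M_1$ from $r$, because $\mathfrak M$ is pointwise definable. Suppose $j:M_1\to M'$ is elementary, with $M'$ transitive of height $\alpha$. Then $j(r)=r$, so $M'=L_\alpha[r]=M_1$, and $j$ fixes every ordinal. Thus $M_1$ is immovable.

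By the first case, $M_1$ is an inner model of a characterizable model. Hence so is $M$. ∎

**Proof of Corollary 3.** The model $L_{\alpha_0}$ is pointwise definable [8], so it is countable in $\mathbb A_{\alpha_0}$. Given a condition forcing the $\Sigma_2$ sentence $\psi$, we can therefore find a generic extension $M\in\mathbb A_{\alpha_0}$ satisfying $\psi$.

Choose a fixed point $\lambda$ of $M$ with $V_\lambda^M\models\psi$. Theorem 2 gives a characterizable $N$ with $V_\lambda^N=V_\lambda^M$. Since $\lambda$ is a fixed point in $N$, we have $V_\lambda^N\prec_{\Sigma_1}N$. Hence $N\models\psi$. ∎

## References

1. J. Barwise, *Admissible Sets and Structures*, Springer, 1975.
2. A. Beller, R. Jensen and P. Welch, *Coding the Universe*, Cambridge University Press, 1982.
3. M. Carl and P. Schlicht, Canonical truth, *Axiomathes* 32 (2022), S785–S803; arXiv:1712.02566.
4. H. Friedman, Countable models of set theories, in *Cambridge Summer School in Mathematical Logic*, Lecture Notes in Mathematics 337, Springer, 1973.
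5. H. Friedman, Categoricity with respect to ordinals, in *Higher Set Theory*, Lecture Notes in Mathematics 669, Springer, 1978.
6. S. D. Friedman, Minimal universes, arXiv:math/9211205.
7. S. D. Friedman, *Fine Structure and Class Forcing*, de Gruyter, 2000.
8. J. D. Hamkins, D. Linetsky and J. Reitz, Pointwise definable models of set theory, *J. Symbolic Logic* 78 (2013), 139–156; arXiv:1105.4597.
9. K. McAloon, Consistency results about ordinal definability, *Ann. Math. Logic* 2 (1971).
10. S. G. Simpson, Forcing and models of arithmetic, *Proc. Amer. Math. Soc.* 43 (1974).
11. M. C. Stanley, A $\Pi^1_2$ singleton incompatible with $0^\#$, *Ann. Pure Appl. Logic* 66 (1994).
12. D. Taranovsky, Minimum transitive models and V=L, MathOverflow question, with an answer by F. Schlutzenberg. (Cited from memory; no proof here depends on it.)
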